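\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Even}{\mathrm{Even}}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\Attr}{\mathrm{Attr}}
\newcommand{\Univ}{\mathrm{Univ}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{A Short Correctness Proof for the\\ Universal Attractor Decomposition Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A short proof is given of the theorem of Jurdzi\'nski, Morvan, and
  Thejaswini that their universal algorithm solves a parity game whenever its
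  two input trees embed attractor decompositions of the two largest dominia.
  The same argument yields their dominion separation theorem, for arbitrary
  decompositions and for trees of any height.

  The original proof builds a new decomposition for each part of a dominion
  that it follows through the recursion. Here the given decomposition is kept,
  and it is allowed to extend beyond the current subgame. The only invariant
  is that, at the vertices they share, the subgame gives the owner of the
  decomposition all of her moves and gives her opponent no new ones. One
  elementary lemma and one induction on the highest priority then suffice.
\end{abstract}

\section{Context}

\subsection{Parity games and recursive algorithms}

Parity games are the algorithmic core of model checking for the modal
$\mu$-calculus and of emptiness testing for automata on infinite
trees~\cite{EJ91,EJS93}. The algorithm of McNaughton and
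Zielonka~\cite{McN93,Zie98} solves them by removing attractors and calling
itself on subgames with fewer priorities. It is easy to verify, because each
recursive call solves its subgame exactly. Its quasi-polynomial descendants
give up this property. A recursive call may be wrong about its own subgame, so
a proof of correctness has to say which part of the answer can be trusted.

\subsection{Related work}

Calude, Jain, Khoussainov, Li, and Stephan~\cite{CJKLS17} were the first to
solve parity games in quasi-polynomial time. Their method and the succinct
progress measures of Jurdzi\'nski and Lazi\'c~\cite{JL17} were later explained
in terms of universal trees~\cite{CDFJLP19}. (A polynomial-time algorithm has
recently been reported but not yet refereed; see the account in~\cite{JC26}.
It plays no role here.) Parys~\cite{Par19} made the recursive algorithm
quasi-polynomial by asking each call only to separate the small dominia of the
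two players, and Lehtinen, Schewe, and Wojtczak~\cite{LSW19} improved his
bound. Their joint paper~\cite{LPSW22} contains elementary correctness proofs,
one for each of the two recursion schemes, which measure a dominion by its
number of vertices.

Jurdzi\'nski, Morvan, and Thejaswini~\cite{JMT22} let two arbitrary ordered
trees control the recursion, and they measure a dominion by the shape of an
attractor decomposition, a notion developed in~\cite{DJL18,DJL19}. Their
correctness theorem is the subject of this paper. They derive it from a
dominion separation theorem, whose proof relies in turn on an embeddable
decomposition theorem: a decomposition can be rebuilt inside a trap without
enlarging its tree. Jurdzi\'nski, Morvan, Ohlmann, and
Thejaswini~\cite{JMOT20} obtained a second proof of dominion separation, by
developing a symmetric lifting algorithm and showing that the universal
algorithm is a slowed-down version of it. Arnold, Niwi\'nski, and
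Parys~\cite{ANP21} adapted the decomposition method to a two-tree algorithm
for nested fixpoints. Other work accelerates the recursion~\cite{TOJ22} or
extends it to Emerson-Lei games~\cite{HJP26}.

\subsection{Our contributions}

We prove the correctness theorem and the dominion separation theorem
of~\cite{JMT22} in full. The argument consists of Lemma~\ref{lem:moves} and
Theorem~\ref{thm:comparison}, and it takes about a page. It is simpler than
the earlier proofs of these theorems in three ways.

Firstly, it constructs nothing. The induction hypothesis in~\cite{JMT22}
concerns dominia that lie inside the current subgame, so whenever the
algorithm cuts through a dominion, a decomposition of the remaining part has
to be built. Our hypothesis concerns two subgames that merely overlap, and the
pieces of the given decomposition can be used as they are. We need neither the
embeddable decomposition theorem nor the labellings and the auxiliary
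algorithm of~\cite{JMOT20}.

Secondly, the induction does not mention winning. We never have to check that
a set is a dominion, and we do not use the fact that a decomposition yields a
winning strategy. Positional determinacy is the only theorem we cite, and it
is used once, in the last step, as it is in~\cite{JMT22}.

Finally, every step of the induction, other than an appeal to its hypothesis,
rests on one of two rules, and each rule is checked by comparing sets of
successors.

Several ingredients are inherited. Separation as an inductive goal is Parys's
idea. The two rules of Lemma~\ref{lem:moves} are symmetric, dominion-free
forms of familiar facts about traps, such as Lemmas~2.1 and~2.2
of~\cite{LPSW22}. The two cases of our induction correspond to the two halves
of the separation proofs in~\cite{LPSW22,JMT22}. The relation between subgames
that we use is a very special case of alternating simulation~\cite{AHKV98}.
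What we add is the choice of this relation as the invariant, together with the
stronger statement that it allows us to prove directly.

\section{Dominia and decompositions}

The notions in this section and the next are those of~\cite{JMT22}, except
that we allow traps and dominia to be empty.

\subsection{Subgames, traps, and dominia}

We fix a \emph{parity game}: a finite directed graph in which each vertex~$v$
has a successor, is owned by one of the players Even and Odd, and carries a
non-negative integer \emph{priority}~$\pi(v)$. For a set~$G$ of vertices, let
$G(v)$ be the set of successors of~$v$ that lie in~$G$. We call $G$ a
\emph{subgame} if $G(v)\neq\emptyset$ for all $v\in G$. A \emph{trap for
player~$P$} in a subgame~$G$ is a subgame $X\subseteq G$ such that
$X(v)=G(v)$ for all $v\in X$ owned by~$P$.

An \emph{Even dominion} in~$G$ is a trap~$D$ for Odd in~$G$ in which Even can
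keep one outgoing edge inside~$D$ at each of her vertices, discarding the
others, so that the highest priority on every remaining cycle in~$D$ is even.
Odd dominia are defined dually.

\begin{theorem}[Positional determinacy~\cite{EJ91,Zie98}]
\label{thm:determinacy}
  Every subgame has a largest Even dominion $W_\Even$ and a largest Odd
  dominion $W_\Odd$, and it is their disjoint union.
\end{theorem}

\subsection{Attractors}

The \emph{attractor} $\Attr_P^G(B)$ consists of the vertices from which
player~$P$ can force a visit to~$B$ in the subgame~$G$. It is computed in the
usual way: start with $B\cap G$, and keep adding any $v\in G$ such that either
$P$ owns~$v$ and some vertex of~$G(v)$ is already present, or the opponent
owns~$v$ and all of~$G(v)$ is already present. We only need its complement,
\[
  G\ominus_P B \;=\; G\setminus\Attr_P^G(B),
\]
and only through the following standard description.

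\begin{proposition}
\label{prop:largest}
  The set $G\ominus_P B$ is the largest trap for~$P$ in~$G$ that is disjoint
  from~$B$.
\end{proposition}

\begin{proof}
  When no further vertex can be added, the vertices left over form such a
  trap. If $X$ is any such trap, then a vertex of~$X$ can be added only after
  one of its successors in~$X$ has been added, so none ever is.
\end{proof}

\subsection{Attractor decompositions}

Let $e$ be even and let $M$ be a subgame with priorities at most~$e$. An
\emph{Even $e$-attractor decomposition} of~$M$ is a tuple
\[
  \Hc=\seq{A,(S_1,\Hc_1,A_1),\dots,(S_m,\Hc_m,A_m)},\qquad m\geq 0,
\]
for which the subgames
\[
  M_1=M\ominus_\Even\pi^{-1}(e),\qquad M_{j+1}=M_j\ominus_\Even S_j
\]
satisfy the following conditions:
\begin{itemize}
\item each $S_j$ is a non-empty trap for Odd in~$M_j$, with priorities at
  most $e-2$;
\item each $\Hc_j$ is an Even $(e-2)$-attractor decomposition of~$S_j$;
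\item $M_{m+1}=\emptyset$.
\end{itemize}
The entries $A=M\setminus M_1$ and $A_j=M_j\setminus M_{j+1}$ record the
attractors that are removed. Note that $e=0$ forces $m=0$, and that the traps
$S_j$ need not be maximal. Odd decompositions, for odd~$e$, are dual.

\section{Ordered trees and the universal algorithm}

\subsection{Ordered trees}

An \emph{ordered tree} is a finite sequence $\seq{\Tc_1,\dots,\Tc_k}$ of
ordered trees, where $k\geq0$. It \emph{embeds} $\seq{\Tc'_1,\dots,\Tc'_m}$ if
there are indices $1\leq i_1<\dots<i_m\leq k$ such that $\Tc_{i_j}$ embeds
$\Tc'_j$ for each~$j$. The \emph{tree of the decomposition}~$\Hc$ above is
$\Tc_\Hc=\seq{\Tc_{\Hc_1},\dots,\Tc_{\Hc_m}}$.

\subsection{Universal algorithm}

Algorithm~\ref{algo:universal} is the algorithm of~\cite{JMT22} in our
notation. A \emph{call on $(G,d,\Tc^\Even,\Tc^\Odd)$} requires $G$ to be a
subgame with priorities at most~$d$. It runs $\Univ_\Even$ if $d$ is even and
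$\Univ_\Odd$ if $d$ is odd. By Proposition~\ref{prop:largest}, the recursive
calls meet this requirement too, and the recursion terminates because one of
the trees shrinks. With tall trees $d$ may become negative, and then $G$ is
empty.

\begin{algorithm}[htb]
  \DontPrintSemicolon
  \SetKwProg{fun}{procedure}{:}{}
  \fun{$\Univ_\Even(G,d,\Tc^\Even,\Tc^\Odd)$}{
    let $\Tc^\Odd=\seq{\Tc_1,\dots,\Tc_k}$ and $G_1=G$\;
    \For{$i\leftarrow 1$ \KwTo $k$}{
      $G_i'\leftarrow G_i\ominus_\Even\pi^{-1}(d)$\;
      $U_i\leftarrow\Univ_\Odd(G_i',d-1,\Tc^\Even,\Tc_i)$\;
      $G_{i+1}\leftarrow G_i\ominus_\Odd U_i$\;
    }
    \Return{$G_{k+1}$}
  }
  \fun{$\Univ_\Odd(G,d,\Tc^\Even,\Tc^\Odd)$}{
    let $\Tc^\Even=\seq{\Tc_1,\dots,\Tc_k}$ and $G_1=G$\;
    \For{$i\leftarrow 1$ \KwTo $k$}{
      $G_i'\leftarrow G_i\ominus_\Odd\pi^{-1}(d)$\;
      $U_i\leftarrow\Univ_\Even(G_i',d-1,\Tc_i,\Tc^\Odd)$\;
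      $G_{i+1}\leftarrow G_i\ominus_\Even U_i$\;
    }
    \Return{$G_{k+1}$}
  }
  \caption{The universal attractor decomposition algorithm of~\cite{JMT22}.}
  \label{algo:universal}
\end{algorithm}

We say that a call of $\Univ_P$ \emph{awards} the returned set to~$P$, and the
rest of~$G$ to the opponent of~$P$.

In the context of such a call, a tree \emph{embeds a dominion}~$D$ of
player~$P$ if it embeds the tree of some $e$-attractor decomposition of~$D$
for~$P$, where $e$ is whichever of $d$ and $d+1$ has the parity
of~$P$.\footnote{This is the value of~$e$ used in the proofs
of~\cite{JMT22}, and it cannot be left free. A single vertex of priority~$0$
with a loop has an Even $0$-attractor decomposition whose tree is~$\seq{}$,
but a call with $d=1$ and $\Tc^\Even=\seq{}$ awards this vertex to Odd.}

\section{Correctness via comparison of subgames}

Our goal is the following theorem of Jurdzi\'nski, Morvan, and Thejaswini.

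\begin{theorem}[Correctness of the universal algorithm~\cite{JMT22}]
\label{thm:correctness}
  Consider a call on $(G,d,\Tc^\Even,\Tc^\Odd)$, and let $W_\Even$ and
  $W_\Odd$ be the largest dominia in~$G$. Suppose that $\Tc^\Even$ embeds
  $W_\Even$ and $\Tc^\Odd$ embeds $W_\Odd$. Then the call returns $W_\Even$ if
  $d$ is even, and $W_\Odd$ if $d$ is odd.
\end{theorem}

\subsection{Comparing subgames}

For subgames $M$ and~$G$, we write $M\preceq G$ if every $v\in M\cap G$
satisfies
\[
  M(v)\subseteq G(v)\ \text{ if Even owns~$v$,}
  \qquad
  G(v)\subseteq M(v)\ \text{ if Odd owns~$v$.}
\]
Informally, $G$ is at least as good for Even as $M$ is, wherever the two
overlap. Neither has to contain the other. The smaller of the sets $M(v)$ and
$G(v)$ is non-empty and equals $(M\cap G)(v)$, and hence $M\preceq G$ implies
that
\begin{equation}
\label{eq:traps}
  \text{$M\cap G$ is a trap for Even in~$M$ and a trap for Odd in~$G$.}
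\end{equation}

\begin{lemma}
\label{lem:moves}
  Let $M\preceq G$.
  \begin{enumerate}
  \item[(a)] The relation still holds if $G$ is replaced by a trap for Even
    in~$G$, or $M$ by a trap for Odd in~$M$.
  \item[(b)] If $B$ is disjoint from $M\cap G$, then the relation still holds,
    and $M\cap G$ is unchanged, if $G$ is replaced by $G\ominus_\Odd B$, or $M$
    by $M\ominus_\Even B$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Exchanging the players exchanges the roles of $M$ and~$G$, so it is enough
  to consider replacing $G$ by a subgame $G'\subseteq G$. The condition at
  Odd's vertices is inherited, because $G'(v)\subseteq G(v)$. Let
  $v\in M\cap G'$ be owned by Even. In~(a), we have
  $M(v)\subseteq G(v)=G'(v)$. In~(b), Proposition~\ref{prop:largest}
  and~\eqref{eq:traps} give $M\cap G\subseteq G'$. So $M\cap G'=M\cap G$, and
  $M(v)\subseteq M\cap G\subseteq G'$ gives $M(v)\subseteq G'(v)$.
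\end{proof}

\subsection{Comparison theorem}

The next theorem assumes nothing about $\Tc^\Odd$, and it does not require $M$
to be a subset of~$G$. In its proof, (a) and~(b) refer to
Lemma~\ref{lem:moves}.

\begin{theorem}[Comparison]
\label{thm:comparison}
  Consider a call on $(G,d,\Tc^\Even,\Tc^\Odd)$, and let $e\in\{d,d+1\}$ be
  even. Suppose that $M\preceq G$, and that $\Tc^\Even$ embeds the tree of an
  Even $e$-attractor decomposition~$\Hc$ of~$M$. Then the call awards all of
  $M\cap G$ to Even.
\end{theorem}

\begin{proof}
  We use induction on~$d$. If $d<0$ then $G$ is empty.

  \medskip\noindent\emph{Case 1: $d$ is even.}
  We show that the loop maintains
  \[
    M\preceq G_i \quad\text{and}\quad M\cap G_i=M\cap G.
  \]
  This holds for $i=1$; assume it for some $i\leq k$. Since $G_i'$ is a trap
  for Even in~$G_i$, we have $M\preceq G_i'$ by~(a). The recursive call has
  the same $\Tc^\Even$ and the same~$e$, so by induction it awards
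  $M\cap G_i'$ to Even. The set $U_i$, which it awards to Odd, is therefore
  disjoint from~$M$. By~(b), the invariant holds for
  $G_{i+1}=G_i\ominus_\Odd U_i$. In the end $M\cap G\subseteq G_{k+1}$, and
  $G_{k+1}$ is awarded to Even.

  \medskip\noindent\emph{Case 2: $d$ is odd.}
  Now $e=d+1$ and $\Tc^\Even=\seq{\Tc_1,\dots,\Tc_k}$. Let $S_j$, $\Hc_j$, and
  $M_j$ be as in the definition of~$\Hc$, and choose $i_1<\dots<i_m$ such that
  $\Tc_{i_j}$ embeds $\Tc_{\Hc_j}$. Call a pair $(i,j)$ \emph{good} if
  \[
    M_j\preceq G_i \quad\text{and}\quad M_j\cap G_i=M\cap G_i.
  \]
  No vertex of~$G$ has priority~$e$, so $(1,1)$ is good by~(b). If $(i,j)$ is
  good and $i\leq k$, then $(i+1,j)$ is good by~(a), because $G_{i+1}$ is a
  trap for Even in~$G_i$. We claim that if moreover $i=i_j$, then $(i+1,j+1)$
  is good as well.

  Indeed, $S_j$ is a trap for Odd in~$M_j$, so $S_j\preceq G_i$ by~(a). No
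  vertex of~$S_j$ has priority~$d$, so (b) gives $S_j\preceq G_i'$ and
  $S_j\cap G_i'=S_j\cap G_i$. The inductive hypothesis, applied to the $i$-th
  recursive call and to the $(d-1)$-attractor decomposition $\Hc_j$ of~$S_j$,
  now gives $S_j\cap G_i\subseteq U_i$. Hence $S_j$ is disjoint from
  $G_{i+1}$. As $(i+1,j)$ is good, (b) lets us replace $M_j$ by
  $M_{j+1}=M_j\ominus_\Even S_j$, which proves the claim.

  Thus $j$ advances at each of the iterations $i_1,\dots,i_m$, and
  $(k+1,m+1)$ is good. Since $M_{m+1}$ is empty, so is $M\cap G_{k+1}$. All
  vertices of~$G$ outside $G_{k+1}$ are awarded to Even.
\end{proof}

\subsection{Dominion separation and correctness}

\begin{corollary}
\label{cor:award}
  For each player~$P$, a call on $(G,d,\Tc^\Even,\Tc^\Odd)$ awards to~$P$
  every dominion of~$P$ in~$G$ that $\Tc^P$ embeds.
\end{corollary}

\begin{proof}
  An Even dominion~$D$ is a trap for Odd in~$G$. Since $G\preceq G$,
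  Lemma~\ref{lem:moves}(a) gives $D\preceq G$, and
  Theorem~\ref{thm:comparison} applies with $M=D$. The statement for Odd
  follows by exchanging the players and the two trees, and adding~$1$ to~$d$
  and to all priorities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correctness}]
  By Corollary~\ref{cor:award}, the call awards $W_\Even$ to Even and $W_\Odd$
  to Odd. By Theorem~\ref{thm:determinacy}, $G$ has no other vertices.
\end{proof}

The dominion separation theorem follows as well. It is stated in~\cite{JMT22}
with bounds on the heights of the trees, which we do not need.

\begin{theorem}[Dominion separation~\cite{JMT22}]
\label{thm:separation}
  Consider a call of $\Univ_P$ on~$G$ in which the tree of the opponent of~$P$
  is $\seq{\Tc_1,\dots,\Tc_k}$. For $i=0,\dots,k$, the subgame $G_{i+1}$
  contains every dominion of~$P$ in~$G$ that $\Tc^P$ embeds, and it is
  disjoint from every dominion of the opponent in~$G$ that
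  $\seq{\Tc_1,\dots,\Tc_i}$ embeds.
\end{theorem}

\begin{proof}
  If the opponent's tree is replaced by $\seq{\Tc_1,\dots,\Tc_i}$, then the
  call returns $G_{i+1}$. Apply Corollary~\ref{cor:award} to that call.
\end{proof}

The applications to universal trees in~\cite{JMT22} use only the statement of
Theorem~\ref{thm:correctness}, so they carry over unchanged. The embeddable
decomposition theorem has not been used. As it is of interest in its own
right, we prove it in Appendix~\ref{app:embeddable}.

\appendix
\section{Embeddable decomposition theorem}
\label{app:embeddable}

Nothing in the body of the paper depends on this appendix. The construction is
the one in~\cite{JMT22}, and the relation $\preceq$ shortens its verification.

\begin{theorem}[Embeddable decomposition~\cite{JMT22}]
  Let $\Hc$ be an Even $e$-attractor decomposition of~$M$, and let $X$ be a
  trap for Even in~$M$. Then $X$ has an Even $e$-attractor decomposition whose
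  tree $\Tc_\Hc$ embeds.
\end{theorem}

\begin{proof}
  We use induction on~$e$. Put $M_0=M$, $S_0=\pi^{-1}(e)$, and $X_0=X$, and
  let $X_{j+1}=X_j\ominus_\Even S_j$ for $j=0,\dots,m$. Each $X_j$ is a trap
  for Even in~$M_j$. Indeed, if this holds for~$j$, then $X_{j+1}$ is a trap
  for Even in~$M_j$ that is disjoint from~$S_j$. By
  Proposition~\ref{prop:largest} it lies inside $M_{j+1}$, and so it is a trap
  for Even there too. In particular, $X_{m+1}=\emptyset$.

  Let $1\leq j\leq m$; there is no such $j$ if $e=0$. Applying
  Lemma~\ref{lem:moves}(a) twice to $M_j\preceq M_j$ gives $S_j\preceq X_j$.
  By~\eqref{eq:traps}, the set $S_j'=S_j\cap X_j$ is a trap for Odd in~$X_j$
  and a trap for Even in~$S_j$. By induction, it has an $(e-2)$-attractor
  decomposition $\Hc_j'$ whose tree $\Tc_{\Hc_j}$ embeds. If $S_j'$ is empty
  then $X_{j+1}=X_j$. The required decomposition therefore consists of
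  $X\setminus X_1$, followed by the triples
  $(S_j',\Hc_j',X_j\setminus X_{j+1})$ for those~$j$ with
  $S_j'\neq\emptyset$, in increasing order.
\end{proof}

\end{document}
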